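\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Stability Conditions for Poisson Hail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Poisson hail queue, stones with random diameter $\xi$ and random height $\sigma$ fall on $\R^d$ and melt in order of arrival. We ask when the queue is stable at some positive intensity. For round stones, and for every tail $\PP(\xi>r)\asymp r^{-\alpha}(\log r)^\gamma$ with $\alpha>d$, we give a necessary and sufficient condition on $\sigma$, with no assumption on the dependence between $\xi$ and $\sigma$. At the endpoint $\alpha=d$, a finite mean volume is not enough even for bounded heights. For light-tailed heights and $\PP(\xi^d>v)\asymp v^{-1}e^{-c\sqrt{\log v}}$, stability is possible if and only if $c\ge\sqrt{8\log2}$. We also determine exactly which pairs of moments guarantee stability.
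\end{abstract}

{\bf Keywords:} Poisson hail, stability, heavy tails, random closed sets, last passage percolation, renormalization, queueing theory.

\section{Introduction}

Poisson hail, introduced by Baccelli and Foss \cite{BF}, is a queue whose server is $\R^d$, $d\ge1$. Stones arrive at the points $(t,x)$ of a Poisson process of intensity $\lambda$ on $\R\times\R^d$. Each carries an independent copy of a mark with two components, which may depend on each other:
\begin{itemize}
\item a random compact grain $\Xi\ni0$ of diameter $\xi$, which gives the footprint $x+\Xi$ with centre $x$;
\item a finite height, or service time, $\sigma\ge0$.
\end{itemize}
We assume that neither $\xi$ nor $\sigma$ vanishes a.s. A stone starts to melt, at unit speed, once all earlier stones meeting its footprint have melted. The system starts empty, and $W_t^x$ is the time still needed at time $t$ to clear the stones covering $x$. It is \emph{stable} if the finite-dimensional laws of $W_t$ converge to proper limits. It is \emph{stabilizable} if it is stable for all small $\lambda>0$. We call the grains \emph{round} if $\Xi\supset B(0,c_0\xi)$ for a constant $c_0>0$, as is the case for balls and cubes.

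The main theorem of \cite{BF} gives stabilizability when $\xi^d$ and $\sigma$ have exponential moments. For the lattice version of the model, Foss, Konstantopoulos and Mountford \cite{FKM} weakened this to moments of order $d+1+\eps$. Mountford and Wang \cite{MW} treated separate moments $\xi\in L^{p_1}$ and $\sigma\in L^{p_2}$. They proved stabilizability when $p_2>d+1$ and $d/p_1+1/p_2<1$, and gave unstable systems when either inequality is strictly reversed. These results leave two questions open:
\begin{itemize}
\item Given the tail of $\xi$, what is the exact condition on $\sigma$?
\item Given light-tailed heights, how heavy can the tail of $\xi$ be?
\end{itemize}

Section \ref{main} states our answers. Sections \ref{upper} and \ref{lower} bound the growth of the heap on a cold ground from above and from below. Section \ref{service} returns to the queue, and Section \ref{concl} lists what remains open.

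\section{Main Results}\label{main}

For a random variable $X\ge0$, let $X^*(u)=\inf\{r\ge0:\PP(X>r)\le u\}$. Put
\[
\mathcal I(X)=\int_1^\infty\bigl(r^{d+1}\PP(X>r)\bigr)^{\frac2{d+2}}\frac{dr}r,\qquad
\mathcal L=\int_0^1\xi^*(u)^d\sigma^*(u)\,du,\qquad q=\frac{2(d+1)}{d+2}.
\]
Thus $\mathcal L$ is the value that the load $\E[\xi^d\sigma]$ would take if $\xi$ and $\sigma$ were comonotone.

A \emph{profile} is a positive sequence $(a_k)_{k\ge0}$ such that $\PP(\xi>2^k)=O(a_k2^{-k(d+1)})$. With it we associate
\[
V_k=\Bigl(1+\sum_{j<k}a_j^{\frac2{d+1}}\Bigr)^{\frac{d+1}2},\quad
\tau_k=\frac{2^k}{V_k},\quad v_k=2^{kd}\tau_k,\quad
\beta_k=\frac{\sigma^*(1/v_k)}{\tau_k},\quad
f_k=\Bigl(\frac{a_k}{V_k}\Bigr)^{\frac2{d+2}}.
\]
Informally, influence covers the distance $2^k$ at speed $V_k$, in time $\tau_k$, and the tallest stone within reach has height $\beta_k\tau_k$. Group the scales into the \emph{blocks} $J_i=\{k: i\le\sum_{j<k}f_j<i+1\}$, and set
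\[
\Sigma=\sum_{i\ge0}\Bigl(\sum_{k\in J_i}\beta_k^q\Bigr)^{1/q}.
\]
The profile is \emph{tame} if $\limsup V_{k+1}/V_k<2$.

\begin{theorem}\label{th1}
Assume that the grains are round.
\begin{enumerate}
\item[(A)] If $\mathcal I(\xi)<\infty$, the system is stabilizable if and only if $\mathcal I(\sigma)<\infty$.
\item[(B)] If $\PP(\xi>r)\asymp F(r)$, with $F$ regularly varying of index $-\alpha$ and $d<\alpha<d+1$, the system is stabilizable if and only if $\mathcal L<\infty$.
\item[(C)] If $\PP(\xi>r)\asymp r^{-d-1}(\log r)^\gamma$ with $\gamma\ge-(d+2)/2$, the system is stabilizable if and only if $\Sigma<\infty$ for the profile $a_k=(k+1)^\gamma$.
\end{enumerate}
\end{theorem}

These cases cover all tails $r^{-\alpha}(\log r)^\gamma$ with $\alpha>d$, and the conditions in (A) and (B) are special cases of $\Sigma<\infty$. For example, let $d=1$ and $\PP(\sigma>s)\asymp s^{-2}(\log s)^{-\eta}$. The condition is $\eta>3/2$ for bounded diameters, and $\eta>8/3$ when $\PP(\xi>r)\asymp r^{-2}$. The next theorem holds in greater generality.

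\begin{theorem}\label{th2}
(i) For arbitrary grains, the system is stabilizable if $\Sigma<\infty$ for some tame profile.
(ii) For round grains with any law, it is unstable at every intensity if $\mathcal I(\sigma)=\infty$ or $\mathcal L=\infty$.
\end{theorem}

One might hope that $\mathcal I(\sigma)<\infty$ and $\mathcal L<\infty$ together are sufficient. They are not, even for constant heights.

\begin{theorem}\label{th3}
Let $c_*=\sqrt{8\log2}$.
\begin{enumerate}
\item[(i)] If $\PP(\xi^d>v)=O(v^{-1}e^{-c_*\sqrt{\log v}})$ and $\PP(\sigma>s)=O(e^{-(\log s)^2})$, the system is stabilizable.
\item[(ii)] If the grains are round and $\PP(\xi^d>v)\ge v^{-1}e^{-c\sqrt{\log v}}$ for some $c<c_*$ and all large $v$, the system is unstable at every intensity.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $p_1,p_2\in(0,\infty]$. Every system with $\xi\in L^{p_1}$ and $\sigma\in L^{p_2}$ is stabilizable if and only if
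\[
p_1>d,\qquad p_2>d+1,\qquad d/p_1+1/p_2\le1.
\]
\end{cor}

\begin{rem}
Rounding centres down shows that the lattice model of \cite{FKM,MW}, with cubes of radius $R$, lies between the continuous models with radii $R$ and $R+1$. So the results hold there too.
\end{rem}

\begin{rem}
The integral $\mathcal I$ is due to Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2}. They showed that it characterizes linear growth of last passage times and of greedy lattice animals in dimension $d+1$, and case (A) is the counterpart of their theorem. Lemma \ref{tall} adapts the multiscale construction of Ganguly, Ginsburg and Nam \cite{GGN} and of \cite{BSV1}. Lemma \ref{add} is akin to the insertion estimates of \cite{BSV1,BSV2}. Adding the diameters one scale at a time is an idea of \cite{MW}. Our proofs do not rely on the results of these papers.
\end{rem}

\section{Growth Models: Upper Bounds}\label{upper}

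A \emph{path} $\pi$ on $[s,t]$ consists of points $y_0,\dots,y_n$ and stones with arrival times $s<t_1<\dots<t_n\le t$, such that the $i$-th footprint contains $y_{i-1}$ and $y_i$. Its \emph{weight} $M(\pi)$ is the sum of the heights of these stones. Its displacement is $x(\pi)=y_n-y_0$, and its duration is $t(\pi)=t-s$. Let $H(t)$ be the supremum of the weights of the paths on $[0,t]$ which start at the origin.

Growth is \emph{linear} if $\sup_t(H(t)-At)<\infty$ a.s.\ for some constant $A$. It is \emph{superlinear} if $H(t)/t\to\infty$ a.s. A change of $\lambda$ is a change of time unit, so neither property depends on $\lambda$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Adding One Class of Stones}

Sort the stones by their marks into classes $k>k_0$. Class $k$ has intensity $\lambda_k$, and its stones satisfy $\xi\le2^k$ and $\sigma\le s_k$. A \emph{$k$-path} uses only classes $\le k$. A \emph{form} $\Lambda=(\theta,\zeta,h)\in\R_+\times\R^d\times\R$ acts on paths by
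\[
\Lambda(\pi)=\theta M(\pi)+\zeta\cdot x(\pi)-h\,t(\pi).
\]
Let $Y_k(\Lambda)\ge0$ be the supremum of $\Lambda$ over the $k$-paths, of any duration, which start at time $0$ in $[0,2^k]^d$. Note that $Y_{k_0}(\Lambda)=0$ if $h\ge0$.

Let $K,D\ge1$. Let $\Psi\ge0$ be nondecreasing and left-continuous, and suppose that, for $u\ge0$ and $n\ge1$,
\begin{equation}\label{psi}
\Psi(\log D)\ge1,\qquad\Psi(z-u)\le e^{-u}\Psi(z),\qquad
\Psi(z_0+\dots+z_n+n)\le D^n\prod_{i=0}^n(1+\Psi(z_i)).
\end{equation}

\begin{lem}\label{add}
Let $\Lambda$ satisfy $\theta s_{k+1}+|\zeta|2^{k+1}\le1$. Let $e_1,\dots,e_d$ be orthonormal, $w_1,\dots,w_d\ge2^k$, $L>0$ and $v\in\R^d$. Assume that $\E\Psi(Y_k(\cdot))\le K$ for $\Lambda$ and for the $2d$ forms
\begin{equation}\label{pert}
\bigl(\theta,\ \zeta\pm e_j/w_j,\ h-1/L\pm e_j\cdot v/w_j\bigr).
\end{equation}
Put $\nu=C_1KD\lambda_{k+1}Lw_1\cdots w_d$, where $C_1$ is a large constant depending only on $d$. If $\nu\le1$, then:
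\begin{enumerate}
\item[(i)] $\E\Psi(Y_{k+1}(\Lambda))\le K(2^d+\nu)$.
\item[(ii)] If $\zeta=0$ and $\theta>0$, the probability that some path from $(0,0)$ with highest class $k+1$ satisfies $M\ge(h/\theta+1)t$ is at most $1/(\theta L)$.
\end{enumerate}
\end{lem}

\begin{proof}
The starting cube splits into $2^d$ cubes of side $2^k$. So the paths with no stone of class $k+1$ contribute at most $2^dK$ to (i).

Consider a path $\pi$ with $n\ge1$ such stones, at $(t_i,x_i)$, and put $(t_0,x_0)=(0,0)$ and $t_{n+1}=\infty$. These stones cut $\pi$ into $k$-paths $\pi_0,\dots,\pi_n$, where $\pi_i$ starts at time $t_i$ in $x_i+[-2^{k+1},2^{k+1}]^d$. Let $Z_i$ be the supremum of the forms \eqref{pert} over all $k$-paths which start in this way and end by time $t_{i+1}$. For fixed $(t_i,x_i)_i$, the $Z_i$ are independent and $\E\Psi(Z_i)\le2d\,4^dK$.

With $\|x\|=\max_j|e_j\cdot x|/w_j$, the maximum of the forms \eqref{pert} is $\Lambda+t/L+\|x-vt\|$. Hence $\Lambda(\pi_n)\le Z_n$ and, for $i<n$,
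\[
\Lambda(\pi_i)\le Z_i-P(t_{i+1}-t_i,x_{i+1}-x_i),\qquad P(t,x)=t/L+(\|x-vt\|-C)^+.
\]
Each of the $n$ stones adds at most $1$ to $\Lambda(\pi)$. By \eqref{psi},
\[
\Psi(\Lambda(\pi))\le D^n\prod_{i\le n}(1+\Psi(Z_i))\prod_{i<n}e^{-P(t_{i+1}-t_i,\,x_{i+1}-x_i)}.
\]
Sum over the choices of the $n$ stones, using the multivariate Mecke formula. Since $\iint e^{-P}\le CLw_1\cdots w_d$, the contribution is at most $CK(C\nu/C_1)^n$. Summing over $n$ gives (i).

For (ii), cut the path at its first stone $(t_1,x_1)$ of class $k+1$. Let $Z'$ be the supremum of $\Lambda$ over the $(k+1)$-paths which start at time $t_1$ in $x_1+[-2^{k+1},2^{k+1}]^d$. As $\Lambda(\pi)\ge\theta t_1$, we have
\[
Z_0+Z'+1\ge\theta t_1+(\|x_1-vt_1\|-C)^+.
\]
By (i) and \eqref{psi}, each of $Z_0$ and $Z'$ exceeds $\log D+u$ with probability at most $CKe^{-u}$. The Mecke formula therefore bounds the probability in (ii) by $CK(1+\log D)^{d+1}\lambda_{k+1}w_1\cdots w_d/\theta$. This is at most $\nu/(\theta L)$.
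\end{proof}

We use (ii) as follows. Suppose that it applies for every $k\ge k_0$, with $h/\theta\le A$ and $\sum_k1/(\theta L)<\infty$. By the Borel--Cantelli lemma, all paths from $(0,0)$ with $M\ge(A+1)t$ are then $k$-paths for some random $k$. By (i), $M-At$ is a.s.\ bounded on these. So growth is linear.

\subsection{Tame Profiles}

\begin{prop}\label{tame}
If $\Sigma<\infty$ for a tame profile, growth is linear.
\end{prop}

\begin{proof}
Choose $\eps\in(0,1/3]$ and $k_0$ such that $2^{3\eps}\le\tau_{k+1}/\tau_k\le2$ for $k\ge k_0$. Only such $k$ are considered below. We have $a_k\le V_{k+1}\le2V_k$, so $f_k\le2$. Put $\rho=(1-2^{-\eps})/2<1/8$.

Take $\Psi=\exp$, $D=e$, and $K$ such that $K^{2^\eps}=2^{d+1}K$. Call $\Lambda$ \emph{$k$-admissible} if $\E e^{Y_k(\Lambda)}\le K$. By H\"older's inequality, these forms make up a convex set containing $0$, and this set is stable under increasing $h$. By Jensen's inequality, $2^{-\eps}\Lambda$ is $(k+1)$-admissible whenever Lemma \ref{add} applies to $\Lambda$. In each application we shall find $\nu\le C\lambda$, so a single small $\lambda$ serves for all $k$.

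\noindent{\em Step 1: speed.} Classify the stones by diameter alone, so that $\lambda_{k+1}\le C\lambda a_k2^{-k(d+1)}$. Heights play no role in this step. We show by induction that $(0,\zeta,V_k|\zeta|)$ is $k$-admissible whenever $2^k|\zeta|\le1/2$.

Let $2^{k+1}|\zeta|=2^{\eps-1}$, $\Lambda=(0,\zeta,V_{k+1}|\zeta|)$ and $\phi=V_{k+1}/V_k-1$. Then $(a_k/V_k)^{2/(d+1)}\le\phi\le1$. Take
\[
e_1=\zeta/|\zeta|,\quad v=V_ke_1,\quad w_1=2^k/\rho,\quad w_2=\dots=w_d=w_1/\sqrt\phi,\quad1/L=\phi V_k|\zeta|/2.
\]
We have $1/w_1\le|\zeta|$ and $2^k|\zeta\pm e_j/w_j|\le1/2$. Moreover
\[
|\zeta\pm e_1/w_1|=|\zeta|\pm1/w_1,\qquad|\zeta\pm e_j/w_j|\le(1+\phi/2)|\zeta|\quad(j\ge2).
\]
So $\Lambda$ and the forms \eqref{pert} are $k$-admissible. Finally, $\nu\le C\lambda(a_k/V_k)\phi^{-(d+1)/2}\le C\lambda$, which completes the induction.

\noindent{\em Step 2: height thresholds.} Let $b_i=\|\beta\|_{\ell^q(J_i)}$, and set
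\[
B_k=\sum_ib_i2^{-\eps\,\mathrm{dist}(k,J_i)},\qquad s_k=B_k\tau_k,\qquad g_k=f_k+\bigl(v_k\PP(\sigma>s_k)\bigr)^{\frac2{d+2}}.
\]
Then $2^{2\eps}\le s_{k+1}/s_k\le4$. Since $B_k\ge\beta_k$, we have $g_k\le3$. Since the blocks are disjoint intervals, both $\sum_k|B_{k+1}-B_k|$ and $\sum_i\sup_{J_i}B$ are at most $C\Sigma$.

We claim that $\sum_{k\in J_i}g_k\le C$. The $f_k$ contribute at most $3$. For $k\in J_i$, let $j>k$ be the first index such that $j\notin J_i$ or $\beta_j\tau_j>b_i\tau_k$. If there is none, $\PP(\sigma>s_k)=0$. Otherwise $\sigma^*(1/v_{j-1})\le b_i\tau_k\le s_k$. As $v_k=\tau_k^{d+1}V_k^d$ and $V$ is increasing,
\[
\bigl(v_k\PP(\sigma>s_k)\bigr)^{\frac2{d+2}}\le(v_k/v_{j-1})^{\frac2{d+2}}\le C(\tau_k/\tau_j)^q.
\]
The $\tau_k$ grow geometrically. So the indices $k$ that lead to a given $j\in J_i$ contribute at most $C(\beta_j/b_i)^q$, and those that lead to the first $j$ after $J_i$ contribute at most $C$. This proves the claim.

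It follows that $\sum_kg_kB_k<\infty$. Hence the sequence defined by $A_{k_0}=0$ and
\[
A_{k+1}=A_k+|B_{k+1}-B_k|+g_kB_k
\]
is bounded.

\noindent{\em Step 3: weight.} Now let the class of a stone be the least $k>k_0$ with $\xi\le2^k$ and $\sigma\le s_k$. The forms of Step 1 remain admissible, because there are fewer $k$-paths. Also
\[
\lambda_{k+1}v_k\le C\lambda\bigl(a_k/V_k+v_k\PP(\sigma>s_k)\bigr)\le C\lambda g_k^{(d+2)/2}.
\]
Let $\chi(b,z)=(b^2+z^2)/(2b)$ for $z<b$, and $\chi(b,z)=z$ for $z\ge b$. Put
\[
h_k(\theta,\zeta)=A_k\theta+\chi(B_k\theta,V_k|\zeta|),\qquad N_k(\theta,\zeta)=\theta s_k+2^k|\zeta|.
\]
The function $\chi$ is nondecreasing in $z$ and $1$-Lipschitz in $b$, so $h_{k+1}\ge h_k+g_kB_k\theta$. We show by induction that $(\theta,\zeta,h_k(\theta,\zeta))$ is $k$-admissible whenever $N_k\le1/2$.

Let $N_{k+1}(\theta,\zeta)=2^{\eps-1}$ and $\Lambda=(\theta,\zeta,h_{k+1}(\theta,\zeta))$. Then $N_k\le1/2-\rho$. Suppose first that $V_{k+1}|\zeta|\le B_{k+1}\theta$. Then $\theta s_{k+1}\ge1/4$, and so $\theta s_k\ge1/16$. Take
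\[
v=\nabla_\zeta h_k(\theta,\zeta),\qquad w_j=w=2^{k+1}/(\rho\sqrt{g_k}),\qquad1/L=g_kB_k\theta/2.
\]
We have $2^k/w\le\rho$. The gradient $\nabla_\zeta h_k$ is Lipschitz in $\zeta$ with constant $V_k^2/(B_k\theta)$, so
\[
h_k(\theta,\zeta\pm e_j/w)-h_k(\theta,\zeta)\mp\frac{e_j\cdot v}w\le\frac{V_k^2}{2B_k\theta w^2}=\frac{\rho^2g_kB_k\theta}{8(\theta s_k)^2}\le\frac{g_kB_k\theta}2.
\]
Thus $\Lambda$ and the forms \eqref{pert} are $k$-admissible. As $L\le32\tau_k/g_k$, we get $\nu\le C\lambda_{k+1}v_kg_k^{-(d+2)/2}\le C\lambda$. Hence $2^{-\eps}\Lambda$ is $(k+1)$-admissible.

Suppose next that $V_{k+1}|\zeta|>B_{k+1}\theta$. Write $(\theta,\zeta)=(\theta,\zeta')+(0,\zeta-\zeta')$, where $\zeta'$ points along $\zeta$ and $V_{k+1}|\zeta'|=B_{k+1}\theta$. Both $h_{k+1}$ and $N_{k+1}$ are additive over this decomposition. So $2^{-\eps}\Lambda$ is a convex combination of a form just treated and a form from Step 1. This completes the induction.

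For $\zeta=0$ we have $h/\theta=A_{k+1}+B_{k+1}/2$, which is bounded, and $1/(\theta L)=g_kB_k/2$, which is summable. So growth is linear.
\end{proof}

\subsection{Diameters near the Exponent $d$}

\begin{prop}\label{endup}
Under the assumptions of Theorem \ref{th3}(i), growth is linear.
\end{prop}

\begin{proof}
To reach the exact constant we use a test function which begins like a power. Let $\psi(y)=\log_2y$ on $[1,2]$, continue $\psi$ by its tangent line for $y\ge2$, and set $\psi=0$ for $y\le1$. By concavity on $[1,\infty)$,
\[
\psi(y+y')\le\psi(y)+\psi(y')+1.
\]
On $(1,\infty)$, the function $y\psi'(y)$ is nondecreasing and is at least $\max(\psi(y),1/\log2)$. Put
\[
\ell_k=kd\log2,\qquad m_k=\tfrac{c_*}2\bigl(\ell_k^{1/2}+\ell_k^{1/4}\bigr),\qquad
\Psi_k(z)=e^{m_k\psi(2z/m_k)}\mathbf 1_{z>m_k/2}.
\]
Where $\Psi_k>0$, its logarithmic derivative lies in $[1,3]$. So \eqref{psi} holds with $D=e^{m_k+3}$.

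Fix a large $k_0$. Define $\eps_k$ and $\theta_k$ by $\theta_{k_0}=1$ and
\[
m_k\eps_k=m_{k+1}-m_k+(d\log2+1/k)\log2,\qquad\theta_{k+1}=\theta_ke^{-\eps_k}m_{k+1}/m_k.
\]
Then $1\le\theta_k/\theta_{k+1}\le5/4$. For $y>1$,
\[
m_k\psi(ye^{\eps_k})\ge m_k\psi(y)+m_k\eps_ky\psi'(y)\ge m_{k+1}\psi(y)+d\log2+1/k.
\]
In other words,
\begin{equation}\label{rescale}
\Psi_{k+1}(z\theta_{k+1}/\theta_k)\le2^{-d}e^{-1/k}\Psi_k(z).
\end{equation}
Comparing sums with integrals, and using $2\log2/c_*=c_*/4$, we find
\begin{equation}\label{theta}
\log\frac1{\theta_k}=\frac{c_*}4\int_1^{\ell_k}\frac{d\ell}{\ell^{1/2}+\ell^{1/4}}+O(\log k)=\frac{c_*}2\ell_k^{1/2}-c_*\ell_k^{1/4}+O(\log k).
\end{equation}

Let $s_k=1/(2\theta_k)$, and let the class of a stone be the least $k>k_0$ with $\xi\le2^k$ and $\sigma\le s_k$. We have $(\log s_k)^2\sim(2\log2)\ell_k$, and $2\log2>1$. Hence $\lambda_{k+1}\le C\lambda e^{-\ell_k-c_*\sqrt{\ell_k}}$.

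Let $A_k=\sum_{1\le j<k}j^{-2}$. We show by induction that
\[
\E\Psi_k\bigl(Y_k(\theta_k,\zeta,A_k\theta_k)\bigr)\le1\qquad\text{for }|\zeta|\le2^{-k-2}.
\]
Apply Lemma \ref{add} to $(\theta_k,\zeta,A_{k+1}\theta_k)$, where $|\zeta|\le3\cdot2^{-k-4}$. Take $K=1$, $v=0$, $w_j=2^{k+4}$ and $L=k^2/\theta_k$. By \eqref{theta},
\[
\nu\le C\lambda k^2e^{m_k-c_*\sqrt{\ell_k}}/\theta_k\le\lambda\exp\bigl(-\tfrac{c_*}2\ell_k^{1/4}+O(\log k)\bigr).
\]
For small $\lambda$ this is at most $1/k$ for all $k\ge k_0$. Part (i) of the lemma and \eqref{rescale} then give the statement for $k+1$. Since $1/(\theta_kL)=k^{-2}$, part (ii) gives linear growth.
\end{proof}

\section{Growth Models: Lower Bounds}\label{lower}

In this section the grains are round. To prove superlinear growth it suffices to show that $\sup_t\E H(t)/t=\infty$. Indeed, one may restart from the end of a nearly optimal path and apply the law of large numbers.

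Enlarging the marks, write $\xi=\xi^*(\uu)$ and $\sigma=\sigma^*(\uu')$, with $\uu$ and $\uu'$ uniform on $(0,1)$. Take $\lambda=3$, and split the stones into independent rains $\Phi_0,\Phi_1,\Phi_2$ of intensity $1$. Stones of $\Phi_1$ will be selected by $\uu$, and those of $\Phi_2$ by $\uu'$. This is why the dependence between $\xi$ and $\sigma$ plays no role.

For some $b>0$, the stones of $\Phi_0$ which cover a given ball of radius $b$ arrive at a positive rate, at least $\nu_0$ say. A path can thus take steps of length at most $b$ at the rings of a Poisson clock of rate $\nu_0$. Put $U_0=\min(1,b\nu_0/4)$.

\subsection{A Doubling Construction}

\begin{prop}\label{endlow}
Under the assumptions of Theorem \ref{th3}(ii), growth is superlinear.
\end{prop}

\begin{proof}
Fix $c'\in(\max(c,0),c_*)$. For large $v$, the stones which are centred in a given cube of volume $v$ and cover it arrive at rate at least $\mu(v)=e^{-c'\sqrt{\log v}}$.

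Call $(v,t,w)$ \emph{feasible} if, with probability at least $1/2$, some path on $[0,t]$ has weight at least $w$ and has all its points and centres in a given cube of volume $v$. A unit cube contains a path on $[0,1]$ of any prescribed weight $w_0$ with positive probability. So $(v_0,1,w_0)$ is feasible for large $v_0$.

Suppose that $(v,t,w)$ is feasible and $\mu(v)t'\le1$. With probability at least $\mu(v)t'/8$, a cube of volume $v$ sees such a path, then a covering stone within time $t'$, then a second such path. Different cubes are independent. So $(v',2t+t',2w)$ is feasible for some $v'$ with $v\le v'\le Cv/(\mu(v)t')$.

Iterate with $t_0=1$ and $t_n'=2^n/(n+1)^2$, for as long as $\mu(v_n)t_n'\le1$. This gives feasible triples $(v_n,t_n,2^nw_0)$ with $t_n\le2^{n+1}$. We claim that the iteration stops. If it does not, then $x_n=\sqrt{\log v_n}$ satisfies $c'x_n\ge\log t_n'$ for all $n$, and
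\[
x_{n+1}-x_n\le\frac{c'x_n-n\log2+C\log(n+2)}{2x_n}=\frac{c'}2-\frac{n\log2}{2x_n}+o(1).
\]
By the arithmetic--geometric mean inequality, $x_n/n+n\log2/(2x_n)\ge c_*/2$. Hence, for large $n$,
\[
\frac{x_{n+1}}{n+1}\le\frac{x_n}n-\frac{c_*-c'}{4(n+1)}.
\]
This makes $x_n$ negative eventually, which is absurd.

So $\mu(v_n)t_n'>1$ for some $n$. Stay in one cube of volume $v_n$, and cut time into periods of length $t_n'+t_n\le3\cdot2^n$. In each period, independently and with probability at least $(1-e^{-1})/2$, a covering stone is followed by a path of weight $2^nw_0$. Thus $\liminf H(t)/t\ge w_0/10$, and $w_0$ is arbitrary.
\end{proof}

\subsection{Plans and Tall Stones}

A \emph{plan of speed $U$} on $[0,\Theta]$ is a trajectory made of finitely many straight segments of speed at most $U$. Two consecutive segments either meet, or are joined by a stone which arrives at that instant and whose footprint contains both ends. The \emph{weight} of the plan is the total height of its stones. Its \emph{mesh} is the shortest duration of a segment. We write $U\vv$ for its velocity at an independent uniform time.

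A plan of mesh at least $L$ is \emph{refined at scale $L$} as follows. Cut each segment into pieces of duration in $[L,2L)$. Then reroute some pieces through a stone which arrives in their middle third, keeping their ends fixed. The new mesh is at least $L/3$, so one can refine again at any scale below $L/3$.

\begin{lem}\label{tall}
Let $\delta\in(0,1)$ and $0<U\le V$, and let $I$ be a finite interval of integers. For $j\in I$, suppose we are given independent Poisson families of stones, of intensity at least $V2^{-j(d+1)}/2$ and height at least $\hat\beta_j2^j/V$. Consider an independent plan of speed $U$ and mesh at least $C|I|2^{\max I}/V$, with $\PP(|\vv|\le1-\delta)\ge\delta$. It can be refined into a plan of speed $U$ and mesh at least $2^{\min I}/(3V)$, with added weight at least $X$, where
\[
0\le X\le\Theta\sum_{j\in I}\hat\beta_j,\qquad\E X\ge c\,\Theta\|\hat\beta\|_{\ell^q(I)}.
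\]
Here $c$ depends only on $d$, $\delta$ and a lower bound for $U/V$.
\end{lem}

\begin{proof}
The exponent conjugate to $q$ is $q'=2(d+1)/d$. Take $y^0\ge0$ with $\|y^0\|_{q'}=1$ and $\sum\hat\beta_jy_j^0=\|\hat\beta\|_q$. Put
\[
y_j=c\sum_{i\in I}2^{-|i-j|/2}(y_i^0+1/|I|),\qquad L_j=\frac{2^j}{Vy_j},\qquad u_j=\frac\delta9\,y_j^{q'/2},
\]
with $c$ such that $\|y\|_{q'}\le1$. Then $L_{j+4}\ge4L_j$. Keep a residue class of $j$ modulo $4$ which carries at least a quarter of $\sum\hat\beta_jy_j$, and refine at the scales $L_j$ in decreasing order.

In each piece of speed at most $(1-\delta/2)U$, look for a stone of family $j$ which arrives in the middle third, with its centre within $u_jUL_j$ of the current position of the plan. The mean number of such stones is at least $c(U/V)^d$. If there is one, pass through its centre. This changes $\vv$ by at most $3u_j\le\delta/2$, so the speed stays below $U$.

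Rerouting preserves the mean velocity on each piece. So the successive values of $\vv$ form a martingale, whose conditional variances sum to at most $9\sum u_j^2\le\delta^2/9$. By Chebyshev's inequality, $\PP(|\vv|\le1-\delta/2)\ge\delta/2$ at every stage. The number of stones inserted from family $j$ thus has mean at least $c\Theta/L_j$, and it is at most $\Theta/L_j$. Let each of them contribute $\hat\beta_j2^j/V=\hat\beta_jy_jL_j$ to $X$.
\end{proof}

The two standard expressions for the Lorentz norm of $L^{d+1,q}$ give
\begin{equation}\label{lorentz}
\mathcal I(\sigma)<\infty\iff\sum_j\bigl(2^{-j}\sigma^*(2^{-j(d+1)})\bigr)^q<\infty.
\end{equation}

\begin{prop}\label{lorlow}
If $\mathcal I(\sigma)=\infty$, growth is superlinear.
\end{prop}

\begin{proof}
Let family $j$ consist of the stones of $\Phi_2$ with $2^{-(j+1)(d+1)}<\uu'\le2^{-j(d+1)}$. Apply Lemma \ref{tall} to the plan which rests at the origin, with $V=1$, $U=U_0$, $\hat\beta_j=2^{-j}\sigma^*(2^{-j(d+1)})$ and $I=[j_0,j_1]$. The result is a polygon of mesh at least $2^{j_0}/3$. By \eqref{lorentz}, its mean weight per unit time tends to infinity with $j_1$.

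Follow the trace of this polygon with the clock of $\Phi_0$. At each ring advance by $b$, but never pass a vertex before its time. By Lindley's recursion, the path can be late at a vertex of time $t$ only if, for some $s\ge2^{j_0}/3$, the clock rings fewer than $\nu_0s/4$ times in $(t-s,t]$. For a large fixed $j_0$ this has probability at most $1/2$. So the path collects at least half of the mean weight of the plan.
\end{proof}

\subsection{The Comonotone Load}

\begin{prop}\label{load}
If $\mathcal L=\infty$, growth is superlinear.
\end{prop}

\begin{proof}
By Proposition \ref{lorlow}, we may assume that $\E\sigma<\infty$. If $\E\xi^d=\infty$, every ball is covered at a dense set of times. A path can then collect all the stones centred in any ball, and $\E H(1)=\infty$. So assume also that $\E\xi^d<\infty$.

\noindent{\em Step 1: choice of levels.} For $k\ge0$, let $E_k=\{u:2^k\le\xi^*(u)<2^{k+1}\}$ and $c_k=2^{kd}|E_k|$. Discard the $k$ with $c_k=0$. The mean $\bar s_k$ of $\sigma^*$ on $E_k$ is nondecreasing in $k$, and $\sum c_k\bar s_k=\infty$. For $j\ge0$, let
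\[
\Gamma_j=\{k:2^j\le\bar s_k<2^{j+1}\},\qquad C_j=\sum_{k\in\Gamma_j}c_k.
\]
Then $\sum2^jC_j=\infty$. For nonempty $\Gamma_j$, let $k_j$ be a median of $\Gamma_j$ for the weights $c_k$, and put $\rho=c_02^{k_j-1}$. We define two kinds of stones.
\begin{itemize}
\item \emph{Bridges} are the stones of $\Phi_1$ with $\uu\in E_k$ for some $k\in\Gamma_j$ with $k\ge k_j$. Those which cover $B(0,\rho)$ arrive at rate at least $cC_j$.
\item \emph{Prizes} are the stones of $\Phi_2$ with $\uu'\in E_k$ for some $k\in\Gamma_j$ with $k\le k_j$. Those centred in $B(0,\rho/2)$ arrive at rate at least $cC_j$, and their mean height is at least $2^j$.
\end{itemize}
Keep the $j$ of one parity, thin, and renumber. We obtain independent levels $n\ge1$, with radii $\rho_n\ge2\rho_{n-1}$, mean prizes at least $h_n\ge4h_{n-1}$, and both rates equal to $\mu_n$, where $\sum\mu_nh_n=\infty$.

\noindent{\em Step 2: induction.} Put $r_n=\sum_{i\le n}h_i/4\le h_n/3$ and $A_n=\sum_{i\le n}\mu_ih_i/3$. We claim that, for every $t$, the levels $\le n$ provide a path on $[0,t]$ which starts at $0$, stays in $B(0,\rho_n)$, and has mean weight at least $A_nt-r_n$. This is trivial for $n=0$. By symmetry, the claim also holds backward in time.

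Condition on level $n$. Its $N$ bridges which cover $B(0,\rho_n)$ cut $[0,t]$ into intervals. In the first interval, use the path of level $n-1$ from $0$. In each later one, pick the first prize centred in $B(0,\rho_n/2)$, and run the paths of level $n-1$ backward and forward from its centre. If there is no such prize, run forward from $0$.

All these paths stay in $B(0,\rho_n)$, so the bridges join them. There are at most $2N+1$ of them. The mean number of prizes collected is at least
\[
\frac{\mu_n}2\int_0^t(1-e^{-2\mu_ns})\,ds\ge\frac{\mu_nt}2-\frac14.
\]
The mean weight is therefore at least
\[
A_{n-1}t-(2\mu_nt+1)r_{n-1}+h_n(\mu_nt/2-1/4)\ge A_nt-r_n.
\]
This proves the claim, and $A_n\to\infty$.
\end{proof}

\subsection{Diameters with Exponent $d+1$}

In this subsection we are in case (C), and $n$ is a large power of $2$. Direct computation shows that $a_j$, $V_j$ and $f_j$ change by bounded factors on $[n,16n]$, that $V_n\le n^C$, and that
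\begin{equation}\label{reg}
c/n\le f_n\le Cn^{-1/2},\qquad\omega_n:=V_{16n}/V_n-1\asymp n(a_n/V_n)^{\frac2{d+1}}\le C.
\end{equation}

The \emph{wide stones of level $j$} are those of $\Phi_1$ with $u_{j+1}<\uu\le u_j$, where $u_j=ca_j2^{-j(d+1)}$. For small $c$ and large $j$, they have intensity at least $u_j/2$ and contain the ball of radius $(1+\sqrt d)2^j$ about their centre. The \emph{tall stones of level $j$} are those of $\Phi_2$ with $1/v_{j+1}<\uu'\le1/v_j$.

Wide stones serve two purposes. They can slow a plan down, which makes room for new detours to tall stones. They can also raise the available speed.

\begin{lem}\label{slow}
Let $U\le V_n$, and let $I\subset[n,3n]$ be an interval of at least $c/f_n$ integers. Consider a plan of speed $U$ and mesh at least $2^{\max I}/(f_nU)$, independent of the wide stones with levels in $I$. These stones refine it into a plan of speed $U$ and mesh at least $2^{\min I}/(6f_nU)$, with $\PP(|\vv|\le1-\delta)\ge\delta$. Here $\delta>0$ does not depend on $n$, on $U$ or on the plan.
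\end{lem}

\begin{proof}
Write $f=f_n\le1/10$. Refine at the scales $2^j/(2fU)$, for even $j\in I$ in decreasing order. Consider a piece of duration $L$ and velocity $(1-z)Ue$, with $|e|=1$ and $z\le1/2$. The other pieces are left unchanged.

Look for a wide stone of level $j$, at a time $t\in[L/3,2L/3]$ from the start of the piece. We ask that the offset $y$ of its centre from the plan have components, along and across $e$, which satisfy
\[
|y_\parallel|\le\sqrt{f(z+f)}\,UL/30,\qquad|y_\perp|\le\sqrt f\,UL/30.
\]
The mean number of such stones is at least $c\sqrt{z+f}\,(a_n/U)f^{-(d+2)/2}\ge c\sqrt{z+f}$. If there is one, enter it at $-tfUe$ from its centre and leave it at $(L-t)fUe$ from its centre. Both points lie in its footprint, as $fUL\le2^j$.

The new value of $\vv$ is $(1-z-f)e+\eta$, where $\eta=y/(Ut)$ before the stone and $\eta=-y/(U(L-t))$ after it. So $\eta$ has time average zero. With $p=z+f/2$, we have $|\eta_\parallel|\le p/5$, $\eta_\parallel^2\le fp/50$ and $|\eta_\perp|^2\le f/100$. The component of $\vv$ along $e$ is at least $1/4$, so
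\[
1-|\vv|\ge z+f-\eta_\parallel-2|\eta_\perp|^2\ge p-\eta_\parallel>0.
\]
Now use $\sqrt{1-x}\ge1-x/2-x^2/2$ for $|x|\le1$. The time average of $\sqrt{1-|\vv|}$ over the piece is at least
\[
\sqrt p-\frac f{100\sqrt p}\ge\sqrt z+\frac f{5\sqrt{z+f}}.
\]
Multiplying the gain by its probability, we see that each stage increases $\E\sqrt{1-|\vv|}$ by at least $cf\,\PP(|\vv|\ge1/2)$. While this expectation is at most $1/2$, the last probability is at least $1/4$. So at the end $\E\sqrt{1-|\vv|}\ge c$, which gives the lemma.
\end{proof}

\begin{lem}\label{fast}
There is $\eta_0\in(0,1)$ such that the following holds for any $c_1>0$ and all large $n$. Let $c_1\le U\le\eta_0V_n$, $\Theta=2^{6n}$ and $|v|\le(1-1/n)(1+\omega_n)U$. Then the wide stones with levels in $[4n,5n]$ provide a plan of speed $U$ and mesh at least $2^{3n}$ from $(0,0)$ to $(T,v\Theta)$. Here $T\le C\Theta$ is a stopping time with $\E T=\Theta$.
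\end{lem}

\begin{proof}
For $|v|\le U$, take the straight plan. Otherwise put $x=v\Theta$.

A \emph{site} is a pair $(j,z)$, with $j\in[4n,5n]$ even, $z\in2^j\Z^d$ and $|z|\le2|x|$. Its clock rings when a wide stone of level $j$ falls with its centre in $z+[0,2^j)^d$. The clocks are independent and have rates at least $ca_n2^{-j}$.

Let a set grow from the origin at speed $U$. In addition, let it absorb $B(z,2^j)$ at the first ring of $(j,z)$ which comes at least $2^{3n}$ after it reaches $z$. Let $T_0\le|x|/U$ be the time at which it reaches $x$. By lack of memory, $T_0$ has the same law as in the model where the sites carry independent delays, each equal to $2^{3n}$ plus an exponential variable. In that model, $T_0$ is at most the walking time plus the delays along any route.

We improve the straight route from $0$ to $x$ level by level, in decreasing order of $j$. Fix a small $\eps$, and put $\phi=64\omega_n/n$ and $L_j=2^j/\phi$. Cut every straight walk into pieces of length in $[L_j,2L_j)$. For each piece, look for a site of level $j$ within $\eps\sqrt\phi L_j$ of its middle third, with delay at most $\eps2^j/U$.

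There are at least $c_\eps\phi^{-(d+1)/2}$ candidates, and each succeeds with probability at least $c_\eps\min(1,a_n/U)$. By \eqref{reg}, the search succeeds with probability at least $1/2$ if $\eta_0$ is small and $n$ is large. In that case walk to the site, wait, and jump by $2^j$ toward the end of the piece. The detour adds at most $C\eps^22^j$ to the length, so the distance walked drops by at least $2^{j-1}$. The new walks have length at least $L_j/4=L_{j-2}$.

Each level thus multiplies the mean distance walked by at most $1-\phi/8$. All the levels together multiply it by at most $e^{-4\omega_n}$. The delays, multiplied by $U$, add up to at most $2\eps$ times the distance saved. Since $\omega_n$ is bounded, a small $\eps$ gives
\[
U\,\E T_0\le|x|\Bigl(2\eps+\frac{1-2\eps}{1+4\omega_n}\Bigr)\le\frac{|x|}{1+\omega_n}.
\]
Hence $\E T_0\le(1-1/n)\Theta$.

Return to the original model and put $T=T_0+\Theta-\E T_0$. The stones on the fastest route to $x$, joined by straight segments, form the required plan.
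\end{proof}

It remains to turn plans into paths. Say that a translation invariant family of stones has property $\mathcal G(m,U,A)$ if the following holds for all $t\ge2^m$ and $|x|\le Ut$. With probability at least $1-2^{-m^2}$, the family contains a path from $(0,0)$ to $(t,x)$ of weight at least $At$. For large $m$, the rain $\Phi_0$ has property $\mathcal G(m,U_0,0)$.

\begin{lem}\label{follow}
Let $m$ be large, $A,S\ge0$, and $2^{m/2}\Theta\le2^{m'}\le2^{6m}$. Let the family $\Pi$ have property $\mathcal G(m,U,A)$. Suppose that, for each $|v|\le U'$, an independent family $\Pi'$ provides a plan of speed $U$ and mesh at least $2^m$ from $(0,0)$ to $(T,v\Theta)$, with weight at least $X$. Assume that $T$ is a stopping time, that the plan and $X$ are known at time $T$, and that
\[
T\le m\Theta,\qquad\E T=\Theta,\qquad0\le X\le m^2\Theta,\qquad\E X\ge S\Theta.
\]
Then $\Pi\cup\Pi'$ has property $\mathcal G\bigl(m',(1-1/m)U',((1-2/m)(A+S)-1/m)^+\bigr)$.
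\end{lem}

\begin{proof}
Given $t\ge2^{m'}$ and $|x|\le(1-1/m)U't$, put $N=\lceil(1-1/m)t/\Theta\rceil$ and $v=x/(N\Theta)$. An \emph{attempt} draws the plan from the current time and position. If $\Pi$ contains the paths promised by $\mathcal G$ along all its segments, we follow them and gain at least $AT+X$. Otherwise we stay in place for the time $T$. The attempts are i.i.d., and each fails with probability at most $m\Theta2^{-m^2}\le2^{-m}$.

We have $N\ge2^{m/2-1}$. By Hoeffding's inequality, the following hold outside an event of probability $4e^{-N/m^{11}}\le2^{-m'^2}$:
\begin{itemize}
\item at most $N/m^5$ attempts fail before the $N$-th success;
\item over the first $N$ attempts, $|\sum T_i-N\Theta|\le N\Theta/m^2$ and $\sum X_i\ge(S-m^{-2})N\Theta$.
\end{itemize}
We then reach $x$ by time $(1+2m^{-2})N\Theta\le t$, and wait there. The weight collected is at least $N\Theta\bigl((1-2m^{-2})A+S-2m^{-2}\bigr)$, which gives the stated bound.
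\end{proof}

\begin{prop}\label{critlow}
In case (C), if $\Sigma=\infty$, growth is superlinear.
\end{prop}

\begin{proof}
Choose a power of two $\ell\le n/16$ with $\ell\asymp1/f_n$, and cut $[n,2n)$ into intervals $I$ of length $\ell$. Put
\[
S_n=\sum_I\|\min(\beta,1)\|_{\ell^q(I)}.
\]
The blocks $J_i$ are finite, and each $I$ meets a bounded number of them. So the sum of $S_n$ over the powers of two diverges. It then also diverges along $n=16^in_0$, for some arbitrarily large $n_0$.

Suppose that the stones used so far have property $\mathcal G(n/2,U_n,A_n)$. We start at $n_0$ with $\Phi_0$, $U_{n_0}=\min(U_0,\eta_0)$ and $A_{n_0}=0$.

\noindent{\em Step 1: weight.} Keep every fourth interval $I$, in such a way that these carry at least $S_n/4$. Start from a straight plan of speed at most $U_n$ and duration $\Theta=2^{5n/2}$. Go through the retained intervals in decreasing order. For each, apply Lemma \ref{slow} on $I+2\ell$. Then apply Lemma \ref{tall} to the tall stones with levels in $I$, with $V=V_n$ and $\hat\beta_j=c\min(\beta_j,1)$.

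Level $j$ acts at a time scale between $2^jn^{-C}$ and $2^jn^C$, and successive intervals are $\ell\ge c\sqrt n$ apart. So all the conditions on the mesh hold, and the final mesh exceeds $2^{n/2}$. The final plan has $X\le n\Theta$ and $\E X\ge cS_n\Theta$. Apply Lemma \ref{follow} with $m=n/2$, $m'=3n$ and $U'=U_n$.

\noindent{\em Step 2: speed.} Apply Lemma \ref{follow} to the plans of Lemma \ref{fast}, with $m=3n$, $m'=8n$ and $S=0$. We obtain $\mathcal G(8n,U_{16n},A_{16n})$, where
\[
(1-C/n)\frac{U_n}{V_n}\le\frac{U_{16n}}{V_{16n}}\le\frac{U_n}{V_n},\qquad A_{16n}\ge(1-C/n)(A_n+cS_n)-C/n.
\]

Every step uses new levels, which gives the required independence. The errors are summable, so $U_n/V_n$ stays between half its initial value and $\eta_0$. Hence the constant $c$ in Step 1 does not depend on $n$, and $A_n\to\infty$. Since $\E H(2^{n/2})\ge A_n2^{n/2}/2$, growth is superlinear.
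\end{proof}

\section{Service and Arrivals}\label{service}

Unrolling the workload recursion of \cite{BF} gives the path representation used in \cite{FKM,MW}:
\[
W_t^x=\sup\bigl\{M(\pi)-t(\pi):\ \pi\text{ is a path on }[s,t]\text{ ending at }x,\ 0\le s\le t\bigr\}.
\]
Let $H^x$ be the analogue of $H$ for paths started at $x$. By time reversal, the field $W_t$ has the law of $(\sup_{s\le t}(H^x(s)-s))_x$, which increases with $t$. So the system is stable if and only if $\sup_s(H(s)-s)<\infty$ a.s. The limit is then the stationary regime given by Loynes' scheme.

After a change of time unit, linear growth therefore implies stabilizability. Superlinear growth implies instability at every intensity. Theorem \ref{th2} now follows from Propositions \ref{tame}, \ref{lorlow} and \ref{load}. Theorem \ref{th3} follows from Propositions \ref{endup} and \ref{endlow}.

\begin{proof}[Proof of Theorem \ref{th1}]
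Necessity follows from Theorem \ref{th2}(ii) in cases (A) and (B), and from Proposition \ref{critlow} in case (C). For sufficiency we use Theorem \ref{th2}(i). The profile in (C) is tame, so only (A) and (B) need checking.

In case (A), take $a_k=2^{k(d+1)}\PP(\xi>2^k)+2^{-k}$. Then $\sum a_k^{2/(d+2)}<\infty$. So $V_k$ converges, the profile is tame, and only finitely many blocks are nonempty. By \eqref{lorentz}, $\Sigma<\infty$ if and only if $\mathcal I(\sigma)<\infty$.

In case (B), take $a_k=2^{k(d+1)}F(2^k)$. Then $V_k\asymp a_k$ and $V_{k+1}/V_k\to2^{d+1-\alpha}<2$. The blocks have bounded length, so $\Sigma\asymp\sum\beta_k$. Moreover $v_{k+1}/v_k\to2^\alpha$, and $\xi^*\asymp2^k$ on $[1/v_{k+1},1/v_k]$. Since $\beta_k=2^{kd}\sigma^*(1/v_k)/v_k$, the integral of $(\xi^*)^d\sigma^*$ over this interval lies between $c\beta_k$ and $C\beta_{k+1}$. So $\Sigma<\infty$ if and only if $\mathcal L<\infty$.
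\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the three inequalities hold. Decreasing the exponents, we may assume that $d<p_1<d+1$ and $d/p_1+1/p_2=1$. For a small $\delta>0$, put
\[
\eps_k=\sum_{j\ge0}2^{-\delta|j-k|}\bigl(2^{jp_1}\PP(\xi>2^j)+2^{-j}\bigr),\qquad a_k=2^{k(d+1-p_1)}\eps_k.
\]
Then $\sum\eps_k<\infty$, and $a_{k+1}/a_k$ stays in a compact subset of $(1,2)$. So the profile is tame, $V_k\asymp a_k$, and $2^{kp_1}/v_k\asymp\eps_k$. By H\"older's inequality,
\[
\Sigma\le\sum_k\frac{2^{kd}\sigma^*(1/v_k)}{v_k}\le\Bigl(\sum_k\frac{2^{kp_1}}{v_k}\Bigr)^{d/p_1}\Bigl(\sum_k\frac{\sigma^*(1/v_k)^{p_2}}{v_k}\Bigr)^{1/p_2}.
\]
The last sum is finite, because $\sigma\in L^{p_2}$ and $v_k$ grows geometrically. Theorem \ref{th2}(i) applies.

For the converse, take the grains to be balls. If $d/p_1+1/p_2>1$, suitable power laws have the given moments and $\mathcal L=\infty$. If $p_2\le d+1$, the tail $\PP(\sigma>s)\asymp s^{-d-1}(\log s)^{-(d+2)/2}$ gives $\sigma\in L^{p_2}$ and $\mathcal I(\sigma)=\infty$. The only case left is $(p_1,p_2)=(d,\infty)$. There, take $\sigma=1$ and $\PP(\xi^d>v)=v^{-1}e^{-\sqrt{\log v}}$ for $v\ge1$, and apply Theorem \ref{th3}(ii).
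\end{proof}

\section{Conclusion}\label{concl}

The results above settle stabilizability for round grains when the tail of the diameter is a power with a logarithmic correction, and under all pairs of moment conditions. They do not give a criterion for completely arbitrary laws. The following questions remain open.
\begin{itemize}
\item Is $\Sigma<\infty$ necessary for every tame profile which matches the tail of $\xi$ up to constants? Among regularly varying tails of index $-\alpha$ with $\alpha>d$, only more general slowly varying corrections at $\alpha=d+1$ are left.
\item What is the exact criterion when no such profile is tame? Theorem \ref{th3} shows that it must account for clusters of wide stones.
\item For round grains, does stabilizability always depend only on the marginal laws of $\xi$ and $\sigma$, as it does in all the cases treated here?
\end{itemize}

\end{document}
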